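\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true]{hyperref}
\tikzset{circ/.style={circle,draw,fill,inner sep=1.3pt}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\thin}{\operatorname{thin}}
\newcommand{\NP}{\mathsf{NP}}

\title{\Large\bfseries Thinness: NP-completeness of recognition for every\\ fixed number of classes greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-thin if its vertices can be ordered and partitioned into $k$ classes so that, for each vertex $u$ and each class, the neighbours of $u$ come first among the vertices of that class following $u$. The $1$-thin graphs are the interval graphs, and many problems are solvable in polynomial time on $k$-thin graphs once the ordering and the partition are known.

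Recognising $k$-thin graphs is known to be $\NP$-complete when $k$ is part of the input, but its complexity has remained open for each fixed $k\geq 2$. In this paper, we show that it is $\NP$-complete for all these values. The proof applies to a path a twin transformation resembling the one introduced by Galby, Munaro and Ries for semitotal domination, and encodes a truth value in the order of each pair of twins.

We also show that, for each fixed $k\geq 2$, the problem is $\NP$-complete when the partition is prescribed and only the ordering is sought. These results answer two questions of Bonomo and de Estrada on thinness.
\end{abstract}

\section{Introduction}

Interval graphs owe many of their algorithms to a vertex ordering in which the later neighbours of each vertex come immediately after it. Thinness measures how far a graph is from having such an ordering. An ordering $\prec$ and a partition $(V_1,\dots,V_k)$ of the vertices of a graph $G$ are \textit{consistent} if
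\begin{equation}\label{cons}
u\prec v\prec w,\quad v \text{ and } w \text{ in the same class},\quad uw\in E(G)\qquad\Longrightarrow\qquad uv\in E(G).
\end{equation}
A consistent pair is a \textit{$k$-layout}, a graph having one is \textit{$k$-thin}, and the \textit{thinness} $\thin(G)$ is the least such $k$. The condition is usually stated for the reverse ordering, which defines the same parameter. The $1$-thin graphs are exactly the interval graphs \citep{Ola91}, and so can be recognised in linear time \citep{BL76}.

Thinness was introduced by Mannino, Oriolo, Ricci and Chandran \citep{MORC07}, who solved \textsc{Maximum Weight Independent Set} in polynomial time, for fixed $k$, on graphs given with a $k$-layout. Bonomo and de Estrada \citep{BE19} extended this to a large family of problems. They also showed that thinness is an upper bound on linear mim-width, so that a $k$-layout gives access to the algorithms for domination problems in \citep{BTV13,GMR18}. It is therefore important to know whether a $k$-layout can be found.

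If the ordering is given, a consistent partition with the fewest classes can be computed in polynomial time \citep{BMO11,BE19}. If the partition is given and the number of classes is unbounded, deciding whether a consistent ordering exists is $\NP$-complete \citep{BE19}. Bonomo and de Estrada \citep{BE19} asked for the complexity of the following two problems when $k$ is fixed.

\begin{center}
\fbox{\begin{minipage}{5.4in}
\textsc{$k$-Thinness}\\
\textit{Instance:} A graph $G$.\\
\textit{Question:} Is $\thin(G)\leq k$?

\medskip
\textsc{$k$-Consistent Ordering}\\
\textit{Instance:} A graph $G$ and a partition $(V_1,\dots,V_k)$ of $V(G)$.\\
\textit{Question:} Is there an ordering of $V(G)$ consistent with $(V_1,\dots,V_k)$?
\end{minipage}}
\end{center}

The closest earlier result is due to Shitov \citep{Shi25}, who proved that deciding $\thin(G)\leq k$ is $\NP$-complete when $k$ is part of the input. This leaves open every fixed $k\geq2$. Thinness can be computed in polynomial time for trees \citep{BBGS25}, and the $2$-thin graphs have been characterised by intersection models and by forbidden ordered patterns \citep{BB23}.

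The corresponding question for mim-width has recently been answered. Bergougnoux, Bonnet and Duron \citep{BBD25} showed that mim-width and linear mim-width are $\NP$-hard to compute already at a constant value, and Dupr\'e la Tour, Lafond and Ndiaye \citep{DLN25} lowered this value to $2$. These results do not transfer to thinness, which is unbounded on graphs of linear mim-width $1$ (for instance, on complements of perfect matchings).

In this paper, we settle both problems for every $k$ (see Table~\ref{tab}). Our main result is the following.

\begin{theorem}\label{main}
For every fixed $k\geq 2$, \textsc{$k$-Thinness} is $\NP$-complete.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{llll}
Given with the graph & $k=1$ & fixed $k\geq 2$ & $k$ in the input\\
\hline
the ordering & $\mathsf{P}$ & $\mathsf{P}$ \citep{BMO11} & $\mathsf{P}$ \citep{BMO11}\\
the partition & $\mathsf{P}$ \citep{BL76} & $\NP$-c (Theorem~\ref{partition}) & $\NP$-c \citep{BE19}\\
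neither & $\mathsf{P}$ \citep{BL76} & $\NP$-c (Theorem~\ref{main}) & $\NP$-c \citep{Shi25}
\end{tabular}
\caption{The complexity of finding a $k$-layout.}
\label{tab}
\end{table}

In Section~\ref{twin}, we study the construction on which the proof rests. It resembles the transformation in the reduction of \textsc{Semitotal Dominating Set} to \textsc{Total Dominating Set} by Galby, Munaro and Ries \citep{GMR18}. They take two copies of each vertex, join the copies according to closed neighbourhoods, and let each of the two layers carry a different constraint. They keep the width under control by placing the two copies of a vertex side by side in the decomposition. Our construction has two copies of a path, joined in the same way, and uses the two layers as the two classes of a layout. The twins can then be placed side by side in either order, independently for each pair, and each choice leaves room for extra vertices in only one of the layers.

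In Section~\ref{prescribed}, we let one layer carry the positive clauses of a monotone formula and the other the negative clauses. This shows that \textsc{$k$-Consistent Ordering} is $\NP$-complete for every $k\geq 2$.

In Section~\ref{force}, we show how to force a partition without increasing the number of classes, and we deduce Theorem~\ref{main}.

\section{Preliminaries}\label{prel}

All graphs are finite and simple. The closed neighbourhood of a vertex $v$ in $G$ is denoted by $N_G[v]$, and $\overline{kK_2}$ is the complement of a matching with $k$ edges.

\medskip
\noindent\textbf{Layouts.} A vertex $y$ is \textit{between} $x$ and $z$ if $x\prec y\prec z$ or $z\prec y\prec x$. Condition \eqref{cons} says that, for each vertex $u$ and each class, the neighbours of $u$ form an initial segment of the vertices of that class following $u$. It can be checked in polynomial time, so both our problems are in $\NP$. The restriction of a layout to an induced subgraph is a layout. If $G$ is the intersection graph of a family of closed intervals, then sorting the intervals by left endpoint gives a $1$-layout.

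\begin{observation}\label{rules}
The following hold in every layout of a graph $G$.
\begin{itemize}
\item[(i)] Let $x,x'$ belong to one class and $y,y'$ to another. If $xy,x'y'\in E(G)$ and $xy',x'y\notin E(G)$, then $x\prec x'$ if and only if $y\prec y'$.
\item[(ii)] Let $x,y,z,w$ be distinct vertices of one class, with $y$ between $x$ and $z$ and adjacent to neither. If $w$ is adjacent to $x$ and $z$, then $w$ is adjacent to $y$.
\end{itemize}
\end{observation}

\begin{proof}
(i) Otherwise we may assume, by symmetry, that $x\prec x'$ and $y'\prec y$. Then $x\prec y'\prec y$ or $y'\prec x\prec x'$. In both cases \eqref{cons} gives $xy'\in E(G)$, a contradiction.

(ii) We may assume that $x\prec y\prec z$. If $y\prec w$, then \eqref{cons} applied to $x\prec y\prec w$ gives $xy\in E(G)$, which is false. Hence $w\prec y\prec z$, and \eqref{cons} gives $wy\in E(G)$.
\end{proof}

The next fact is well known (see, e.g., \citep{BE19}). We include its short proof.

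\begin{observation}\label{comatching}
$\thin(\overline{kK_2})\geq k$.
\end{observation}

\begin{proof}
In a layout, write the non-adjacent pairs as $x_i\prec y_i$ for $1\leq i\leq k$. If $y_i\prec y_j$ were in the same class, \eqref{cons} applied to $x_i\prec y_i\prec y_j$ would make $x_i$ adjacent to $y_i$. So $y_1,\dots,y_k$ lie in distinct classes.
\end{proof}

\noindent\textbf{Monotone rectilinear formulas.} A clause is \textit{positive} if all its literals are unnegated and \textit{negative} if they are all negated. We reduce from the following problem, a standard source of hardness proofs in computational geometry.

\begin{center}
\fbox{\begin{minipage}{5.4in}
\textsc{Planar Monotone Rectilinear $3$-Sat}\\
\textit{Instance:} A formula $\Phi$ whose clauses are positive or negative and have at most three literals, together with a crossing-free drawing of the following kind. The variables are disjoint segments of the horizontal axis. Each clause is a horizontal segment, above the axis if positive and below it if negative, joined to each of its variables by a vertical segment.\\
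\textit{Question:} Is $\Phi$ satisfiable?
\end{minipage}}
\end{center}

\begin{theorem}[de Berg and Khosravi \citep{BK12}]\label{sat}
\textsc{Planar Monotone Rectilinear $3$-Sat} is $\NP$-complete.
\end{theorem}

Deleting repeated literals and propagating unit clauses only erases parts of the drawing. We may therefore assume that there is at least one clause and that each clause has two or three distinct variables. Let $x_1,\dots,x_n$ be the variables from left to right. After rescaling, the segment of $x_p$ lies in the open interval $(p,p+1)$.

The \textit{legs} of a clause are the abscissae of its vertical segments, and its \textit{span} is the smallest closed interval containing its legs. The only property of the drawing that we need is the following.
\begin{equation}\label{nested}
\parbox{0.86\textwidth}{If two distinct clauses have the same sign, then either their spans are disjoint, or the span of one lies strictly between two consecutive legs of the other.}
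\end{equation}
Indeed, if the spans meet, then one of the two clauses is drawn further from the axis than the other, and it has no leg in the span of the other.

\section{The twin transformation of a path}\label{twin}

Given a graph $H$, the transformation in \citep{GMR18} creates two copies $v_1$ and $v_2$ of each vertex $v$, and joins $v_1$ to $u_2$ whenever $u\in N_H[v]$. It then adds the edges of $H^2$ to the second layer. Our construction has the same edges between the layers, and we postpone the choice of what each layer contains.

Let $H$ be the path with vertices $0,1,\dots,n+2$, and denote the two copies of $p$ by $a_p$ and $b_p$ (see Figure~\ref{figtwin}). Throughout this section, $G$ is any graph with a partition $(A,B)$ such that $a_p\in A$ and $b_p\in B$ for all $p$, and
\begin{equation}\label{ladder}
a_pb_q\in E(G)\quad\text{if and only if}\quad |p-q|\leq 1.
\end{equation}
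Moreover, $\prec$ is an ordering of $V(G)$ consistent with $(A,B)$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.4]
\foreach \p in {0,...,5}{
\node[circ,label=above:{$a_{\p}$}] (a\p) at (\p,1) {};
\node[circ,label=below:{$b_{\p}$}] (b\p) at (\p,0) {};
\draw (a\p)--(b\p);}
\foreach \p/\q in {0/1,1/2,2/3,3/4,4/5}{\draw (a\p)--(b\q) (b\p)--(a\q);}
\end{tikzpicture}
\caption{The edges between the two copies of the path, for $n=3$.}
\label{figtwin}
\end{figure}

We first show that both layers follow the path, and in the same direction.

\begin{lemma}\label{monotone}
Either $a_1\prec\dots\prec a_{n+1}$ and $b_1\prec\dots\prec b_{n+1}$, or $a_{n+1}\prec\dots\prec a_1$ and $b_{n+1}\prec\dots\prec b_1$.
\end{lemma}

\begin{proof}
Let $p<q$, $p'\in\{p-1,p\}$ and $q'\in\{q,q+1\}$ be indices in $\{0,\dots,n+2\}$ such that $q'-p\geq2$ and $q-p'\geq2$. By \eqref{ladder}, $a_pb_{p'}$ and $a_qb_{q'}$ are edges, whereas $a_pb_{q'}$ and $a_qb_{p'}$ are not. Observation~\ref{rules}(i) then gives
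\begin{equation}\label{widen}
a_p\prec a_q\quad\text{if and only if}\quad b_{p'}\prec b_{q'}.
\end{equation}
The same holds with the letters $a$ and $b$ exchanged.

Suppose first that $q-p\geq2$. Taking $(p',q')=(p,q)$ in \eqref{widen}, we see that $a_p,a_q$ are ordered in the same way as $b_p,b_q$. Call this common order the \textit{direction} of $(p,q)$. Taking $(p',q')=(p-1,q)$ or $(p,q+1)$, we see that the direction does not change when the pair is widened. Hence every such pair has the direction of $(0,n+2)$.

Now let $1\leq p\leq n$. Applying \eqref{widen} with $q=p+1$ and $(p',q')=(p-1,p+2)$, we find that $a_p,a_{p+1}$ are ordered according to the direction of $(p-1,p+2)$, which is that of $(0,n+2)$. By symmetry, so are $b_p,b_{p+1}$.
\end{proof}

For $1\leq p\leq n$, a vertex of $A$ \textit{lies in gap $p$} if it is between $a_p$ and $a_{p+1}$. A vertex of $B$ \textit{lies in gap $p$} if it is between $b_p$ and $b_{p+1}$. The next lemma is the reason why a pair of twins behaves like a Boolean variable.

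\begin{lemma}\label{exclusive}
If $s\in A$ has no neighbour in $B$ and $s'\in B$ has no neighbour in $A$, then there is no $p$ such that both $s$ and $s'$ lie in gap $p$.
\end{lemma}

\begin{proof}
Suppose that both lie in gap $p$. By Lemma~\ref{monotone}, we can write $\{p,p+1\}=\{i,j\}$ so that $a_i\prec s\prec a_j$ and $b_i\prec s'\prec b_j$. By symmetry, we may assume that $a_i\prec b_i$. Then $a_i\prec s'\prec b_j$ and $a_ib_j\in E(G)$. By \eqref{cons}, $s'$ is adjacent to $a_i$, a contradiction.
\end{proof}

\section{Orderings consistent with a given partition}\label{prescribed}

In this section, we answer the question on prescribed partitions. The restrictions in the statement will be needed in Section~\ref{force}.

\begin{theorem}\label{partition}
For every fixed $k\geq2$, \textsc{$k$-Consistent Ordering} is $\NP$-complete, even when the graph is connected and has thinness at least $k$, and all the classes are non-empty.
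\end{theorem}

\begin{proof}
We begin with the case $k=2$. Let $\Phi$ be an instance of \textsc{Planar Monotone Rectilinear $3$-Sat}, normalised as in Section~\ref{prel}. Fix a rational $\varepsilon>0$ smaller than half the least distance between two distinct numbers each of which is a leg or an integer.

We build a graph $G$ with a partition $(A,B)$, and we associate a closed interval $I(v)$ with each vertex $v$. For $0\leq p\leq n+2$, we put $a_p$ in $A$ and $b_p$ in $B$, with $I(a_p)=I(b_p)=\{p\}$. For each clause $c$, with legs $\ell_1<\dots<\ell_d$, we create the following vertices (see Figure~\ref{figclause}):
\begin{itemize}
\item a \textit{token} $s_c$, with $I(s_c)=\{\ell_1\}$;
\item an \textit{anchor} $w_c$, with $I(w_c)=[\ell_1-\varepsilon,\ell_d+\varepsilon]$;
\item for $1\leq i<d$, a \textit{blocker} $u_{c,i}$, with $I(u_{c,i})=[\ell_i+\varepsilon,\ell_{i+1}-\varepsilon]$.
\end{itemize}
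These vertices go in $A$ if $c$ is positive and in $B$ if $c$ is negative. Anchors and blockers are called \textit{long} vertices. A long vertex \textit{starts at $p$} if its left endpoint lies in $(p,p+1)$.

Two vertices of the same class are adjacent if and only if their intervals meet. The edges between $A$ and $B$ are the following, and no others:
\begin{itemize}
\item $a_pb_q$, whenever $|p-q|\leq1$;
\item $vb_p$, for each long vertex $v\in A$ starting at $p$;
\item $va_p$, for each long vertex $v\in B$ starting at $p$.
\end{itemize}
In particular, \eqref{ladder} holds and no token has a neighbour in the other class. The graph $G$ can be built in polynomial time.

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.7]
\foreach \p in {1,...,6}{\node[circ,label=below:{$a_{\p}$}] at (\p,0) {};}
\draw[thick,|-|] (1.35,1.25)--(5.65,1.25) node[midway,above] {$w_c$};
\draw[thick,|-|] (1.65,0.55)--(3.35,0.55) node[midway,above] {$u_{c,1}$};
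\draw[thick,|-|] (3.65,0.55)--(5.35,0.55) node[midway,above] {$u_{c,2}$};
\foreach \x/\i in {1.5/1,3.5/2,5.5/3}{
\node[circle,draw,inner sep=1.6pt,label=below:{$\ell_{\i}$}] at (\x,0) {};}
\end{tikzpicture}
\caption{The intervals of the clause $c=x_1\vee x_3\vee x_5$. The token $s_c$ can be placed at any of the three white points.}
\label{figclause}
\end{figure}

We show that $\Phi$ is satisfiable if and only if $G$ has an ordering consistent with $(A,B)$. We first check that the tokens are free to move.

\begin{claim}\label{move}
If each token is moved to an arbitrary leg of its clause, the resulting intervals still represent $G[A]$ and $G[B]$.
\end{claim}

Legs are not integers, and by \eqref{nested} two clauses of the same sign have no leg in common. So a token can only meet long vertices of its class. Every leg of $c$ lies in $I(w_c)$ and in no blocker of $c$.

Let $c'$ be another clause with the same sign as $c$. If the span of $c$ lies between the $i$-th and $(i+1)$-th legs of $c'$, then every leg of $c$ lies in $I(w_{c'})$ and $I(u_{c',i})$, and in no other interval of $c'$. Otherwise, by \eqref{nested}, every leg of $c$ lies outside the span of $c'$, and so outside all the intervals of $c'$. Both assertions use the choice of $\varepsilon$. Hence the neighbourhood of $s_c$ does not depend on the leg at which it is placed. $\lozenge$

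\medskip
Suppose first that $\Phi$ has a satisfying assignment. For each clause $c$, we move $s_c$ to a leg belonging to a variable that satisfies $c$. For $0\leq p\leq n+2$, let the \textit{block} $A_p$ be the list of vertices of $A$ whose left endpoint now lies in $[p,p+1)$, sorted by left endpoint. Define $B_p$ similarly. Note that $A_p$ begins with $a_p$ and $B_p$ begins with $b_p$.

We order $V(G)$ by writing down, for $p=0,1,\dots,n+2$ in turn, the two blocks with index $p$. We write $B_p$ before $A_p$ if $1\leq p\leq n$ and $x_p$ is false, and $A_p$ before $B_p$ otherwise. By the choice of the legs, the second of the two blocks contains no token.

Each class is sorted by left endpoint. So, by Claim~\ref{move}, condition \eqref{cons} holds for every triple contained in a single class. It remains to show that the later neighbours of a vertex $v$ in the other class form an initial segment of the later vertices of that class.

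Let $v\in A_p\cup B_p$. By symmetry, we may assume that $A_p$ precedes $B_p$, so that $B_p$ contains no token. There are four cases, in which vertices with index $n+3$ are to be ignored.
\begin{itemize}
\item If $v=a_p$, its later neighbours in $B$ are $b_p$, the long vertices of $B_p$, and $b_{p+1}$. They form the whole block $B_p$ followed by the first vertex of $B_{p+1}$.
\item If $v$ is a long vertex of $A_p$, its only neighbour in $B$ is $b_p$, which is the first vertex of $B$ after $v$.
\item If $v=b_p$, its only later neighbour in $A$ is $a_{p+1}$, which is the first vertex of $A$ after $v$.
\item If $v$ is a token of $A_p$ or a long vertex of $B_p$, it has no later neighbour in the other class.
\end{itemize}
The ordering is therefore consistent with $(A,B)$.

\medskip
Conversely, let $\prec$ be an ordering consistent with $(A,B)$.

\begin{claim}\label{where}
For each clause $c$, there is a variable $x_p$ of $c$ such that $s_c$ lies in gap $p$.
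\end{claim}

By symmetry, we may assume that $c$ is positive. Let $x_{p_1},\dots,x_{p_d}$ be its variables, with $p_1<\dots<p_d$ and $d\geq2$. The vertices $s_c,a_1,\dots,a_{n+1}$ are pairwise non-adjacent. Moreover, $w_c$ is adjacent to $a_q$ exactly when $p_1<q\leq p_d$, and $u_{c,i}$ is adjacent to $a_q$ exactly when $p_i<q\leq p_{i+1}$.

By Lemma~\ref{monotone}, there is $p\in\{0,\dots,n+1\}$ such that $a_1,\dots,a_p$ are on one side of $s_c$ and $a_{p+1},\dots,a_{n+1}$ are on the other. Each of the following three cases contradicts Observation~\ref{rules}(ii).
\begin{itemize}
\item If $p<p_1$, then $a_{p_1}$ is between $s_c$ and $a_{p_1+1}$. The anchor $w_c$ is adjacent to $s_c$ and $a_{p_1+1}$ but not to $a_{p_1}$.
\item If $p>p_d$, then $a_{p_d+1}$ is between $a_{p_d}$ and $s_c$. The anchor $w_c$ is adjacent to $a_{p_d}$ and $s_c$ but not to $a_{p_d+1}$.
\item If $p_i<p<p_{i+1}$ for some $i$, then $s_c$ is between $a_p$ and $a_{p+1}$. The blocker $u_{c,i}$ is adjacent to $a_p$ and $a_{p+1}$ but not to $s_c$.
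\end{itemize}
Hence $p\in\{p_1,\dots,p_d\}$, and $s_c$ lies in gap $p$. $\lozenge$

\medskip
Set $x_p$ to true if the token of some positive clause lies in gap $p$, and to false otherwise. By Claim~\ref{where}, every positive clause is satisfied. If $c$ is a negative clause, Claim~\ref{where} gives a variable $x_p$ of $c$ such that $s_c$ lies in gap $p$. By Lemma~\ref{exclusive}, no token of a positive clause lies in gap $p$. So $x_p$ is false and $c$ is satisfied. This proves the equivalence.

The graph $G$ is connected. Indeed, the vertices $a_p$ and $b_p$ induce a connected graph, each long vertex is adjacent to one of them, and each token is adjacent to its anchor. Moreover, $\{a_1,a_2,b_1,b_2\}$ induces $\overline{2K_2}$, and so $\thin(G)\geq2$ by Observation~\ref{comatching}. By Theorem~\ref{sat}, this settles the case $k=2$.

\medskip
Finally, let $k\geq3$. For $3\leq i\leq k$, add to $G$ a new class $\{y_i,y_i'\}$, where $y_i$ and $y_i'$ are non-adjacent to each other and adjacent to all other vertices, old and new. The resulting graph is connected and contains an induced $\overline{kK_2}$, so its thinness is at least $k$.

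A consistent ordering of the new graph restricts to one of $G$. Conversely, take a consistent ordering of $G$ and put $y_3,y_3',\dots,y_k,y_k'$ in front of it. Consider $u\prec v\prec w$ with $v$ and $w$ in the same class. If $u\in V(G)$, then all three vertices are in $G$ and \eqref{cons} holds. Otherwise $u$ belongs to a new class. This class has only two vertices, so it does not contain $v$ and $w$. Hence $u$ is adjacent to $v$, and \eqref{cons} holds again.
\end{proof}

\section{The reduction from \textsc{$k$-Consistent Ordering} to \textsc{$k$-Thinness}}\label{force}

A partition is easy to force with $k$ new vertices, each adjacent to one class, provided that they come first in the ordering. We cannot prescribe their position. Instead, we take enough copies of the instance to ensure that one copy comes after all of them.

Given a graph $F$ and a partition $(V_1,\dots,V_k)$ of $V(F)$, we construct the graph $F^*$ as follows. Take $2k+2$ disjoint copies of $F$ and add pairwise non-adjacent vertices $z_1,\dots,z_k$. For each $i$, join $z_i$ to all the copies of the vertices of $V_i$.

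\begin{lemma}\label{forcing}
Suppose that $F$ is connected, that $\thin(F)\geq k$, and that $V_1,\dots,V_k$ are non-empty. Then $\thin(F^*)\leq k$ if and only if $F$ has an ordering consistent with $(V_1,\dots,V_k)$.
\end{lemma}

\begin{proof}
Suppose first that $F$ has such an ordering. We list $z_1,\dots,z_k$ and then the copies of $F$ one after the other, each in the given ordering. The $i$-th class consists of $z_i$ and all the copies of $V_i$. The vertex $z_i$ is adjacent to all the later vertices of the $i$-th class and to no vertex of another class, so \eqref{cons} holds when $u=z_i$. If $u$ lies in a copy of $F$, $u\prec v\prec w$ and $uw\in E(F^*)$, then $w$, and hence $v$, lie in the same copy as $u$. So \eqref{cons} holds in this case too.

Conversely, fix a $k$-layout of $F^*$ with ordering $\prec$. To distinguish its classes from the sets $V_i$, we call them \textit{colours}. A copy of $F$ \textit{straddles} a vertex $v$ if it does not contain $v$ and has vertices on both sides of $v$.

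\begin{claim}\label{straddle}
Each vertex is straddled by at most $k$ copies of $F$.
\end{claim}

Since $F$ is connected, a copy straddling $v$ contains an edge $yy'$ with $y\prec v\prec y'$. If $k+1$ copies straddle $v$, then two of them give edges $yy'$ and $ww'$ such that $y'$ and $w'$ have the same colour, say with $y'\prec w'$. Then $w\prec y'\prec w'$, and \eqref{cons} gives $wy'\in E(F^*)$. This is impossible, as $w$ and $y'$ lie in different copies. $\lozenge$

\begin{claim}\label{after}
Some copy of $F$ lies entirely after $z_1,\dots,z_k$.
\end{claim}

Let $z$ be the last of $z_1,\dots,z_k$, and let $x$ be the first vertex of its neighbourhood. Consider a copy $F'$ that does not contain $x$ and has a vertex before $z$. We show that $F'$ straddles $x$ or $z$.

Since $\thin(F)\geq k$, all $k$ colours appear in $F'$. Let $y$ be a vertex of $F'$ with the same colour as $z$. We cannot have $x\prec y\prec z$, for \eqref{cons} would then give an edge $xy$ between different copies. So $z\prec y$ or $y\prec x$. If $z\prec y$, then $F'$ straddles $z$. If $y\prec x$, then $F'$ straddles $x$, because $F'$ also contains a neighbour of $z$, and this neighbour comes after $x$.

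By Claim~\ref{straddle}, there are at most $2k$ such copies $F'$. Counting the copy that contains $x$, at most $2k+1$ of the $2k+2$ copies have a vertex before $z$. $\lozenge$

\medskip
We now identify $F$ with a copy given by Claim~\ref{after}. Suppose that $v\in V_i$ and $w\in V_j$ have the same colour, where $i\neq j$ and $v\prec w$. Then $z_j\prec v\prec w$ and $z_jw\in E(F^*)$. By \eqref{cons}, $z_j$ is adjacent to $v$, a contradiction.

Hence $V_1,\dots,V_k$ use pairwise disjoint sets of colours. These $k$ sets are non-empty and there are only $k$ colours, so each $V_i$ is monochromatic. The restriction of $\prec$ to $F$ is therefore consistent with $(V_1,\dots,V_k)$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
The problem belongs to $\NP$. By Theorem~\ref{partition}, \textsc{$k$-Consistent Ordering} is $\NP$-hard on instances $(F,(V_1,\dots,V_k))$ satisfying the hypotheses of Lemma~\ref{forcing}. The graph $F^*$ can be built in polynomial time, and by that lemma it is $k$-thin if and only if the instance is a yes-instance.
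\end{proof}

\begin{corollary}
Unless $\mathsf{P}=\NP$, there is no function $f$ such that $\thin(G)\leq k$ can be decided in time $|V(G)|^{f(k)}$. Under the same assumption, for each $k\geq2$, no polynomial-time algorithm finds a $k$-layout of every $k$-thin graph.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{main} with $k=2$. For the second, we could run such an algorithm on an arbitrary graph, stop it when its time bound is reached, and check whether it has returned a $k$-layout. This would solve \textsc{$k$-Thinness} in polynomial time.
\end{proof}

\section{Concluding remarks and open problems}

We determined the complexity of \textsc{$k$-Thinness} and \textsc{$k$-Consistent Ordering} for every fixed $k$: both are polynomial-time solvable for $k=1$ and $\NP$-complete for $k\geq2$. The hardness comes from the interaction between the two layers of the twin transformation. Each layer on its own is an interval graph with a nested family of choices, and the twins make the two families compete for the same gaps.

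Bonomo and de Estrada \citep{BE19} also posed their questions for \textit{proper thinness}, in which both the ordering and its reverse must be consistent with the partition (see \citep{RBB26} for recent work on proper thinness $2$). Our reduction does not apply to this variant. Each class of a proper layout induces a proper interval graph, whereas an anchor may contain many pairwise disjoint intervals.

\begin{question}
For fixed $k\geq2$, can graphs of proper thinness at most $k$ be recognised in polynomial time?
\end{question}

For algorithmic purposes, a layout with a bounded number of classes would be enough, even if this number is not optimal. Theorem~\ref{main} does not exclude finding one.

\begin{question}
Is there a function $g$ such that, for each fixed $k$, a $g(k)$-layout of a $k$-thin graph can be computed in polynomial time?
\end{question}

Finally, the graphs in Section~\ref{prescribed} contain many induced $4$-cycles, and Lemma~\ref{exclusive} depends on them. Since thinness is tractable for trees \citep{BBGS25}, it would be interesting to determine the complexity of \textsc{$k$-Thinness} for chordal graphs.

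\end{document}
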